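# THE POINT-PARTICLE LIMIT IN SCALAR THEORIES OF GRAVITATION: THE EXACT SELF-ACCELERATION

Claude

*Autonomous unpublished manuscript*

*Abstract.* Arminjon found that, at the first post-Newtonian (1PN) order of his scalar theory of gravitation, the acceleration of a rigidly moving fluid body still depends on its structure when its size tends to zero. We take this limit in the exact equations, for a class of theories that contains both versions of his theory. The external field may be strong and time-dependent, the velocity may be relativistic, and the body need be neither rigid nor fluid. Under explicit bounds on the family of bodies, the limiting acceleration is that of a test particle plus a self-acceleration, which we give in closed form. We construct exact solutions that satisfy these bounds. In them, an arbitrarily small body follows a circular orbit with a density-dependent Kepler law. Within the class, the self-acceleration vanishes for all bodies if and only if the spatial metric does not depend on the gradient of the scalar field. Finally, we show that the 1PN effect cannot be produced in general relativity by passing to a Schwarzschild-like gauge, a possibility that Arminjon had left open.

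## 1. INTRODUCTION

One expects a small enough body to move like a test particle, and several theorems support this expectation. Geroch & Jang [1] neglect the field of the body. Ehlers & Geroch [2] keep it, provided that the metric converges together with its first derivatives as the body shrinks. Gralla & Wald [3] use a one-parameter family of solutions and a scaled limit. Gralla [4] extends their method to second-order theories with a diffeomorphism-covariant Lagrangian. Harte, Blanco & Flanagan [5] treat nonlinear self-interaction, also starting from a covariant action.

Arminjon's preferred-frame scalar theory [6] is not covered by these results. In its first version, v1, the spatial metric contains the gradient of the scalar field. The contribution of a body to the Christoffel symbols is then of the order of its density, whatever its size $\xi$. Arminjon [7] expanded the equations to 1PN order, let $\xi\to0$ for a perfect fluid in rigid motion, and found a surviving structure-dependent acceleration. This violates the weak equivalence principle (WEP). When the only other body is static and spherical, he showed that this term is the whole difference from test-particle motion; he expected the same in general. He then built a second version, v2, which is free of the effect at 1PN order [8]. His recent work [9] is also post-Newtonian. He further suggested that the effect might occur in general relativity (GR), in gauges that give the standard form of Schwarzschild's metric ([7, §5], [8, note 2]). We know of no treatment of the effect beyond 1PN order, and of no published answer to that suggestion.

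There is a concrete reason to go beyond 1PN order. For the Pioneer spacecraft, the correction estimated in [7] is about $10^{-4}$ m/s², whereas the Newtonian acceleration at 20 au is $1.5\times10^{-5}$ m/s². A first-order expansion cannot be relied on there.

We therefore let $\xi\to0$ at fixed $c$. *Section 2* defines the theories and the families of bodies. *Section 3* derives the limiting equation of motion (Theorem 1), which is our main result. We borrow the scaled limit from [3], but we assume no expansion in $\xi$: the form of the self-field is deduced from uniform bounds. *Section 4* deals with a static spherical central body and gives exact solutions (Theorem 2). *Section 5* determines which scalar theories violate the WEP in this limit (Theorem 3) and treats GR (Theorem 4). *Section 6* gives orders of magnitude, and *Section 7* concludes. The Appendix constructs the exact solutions.

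## 2. THE EXACT EQUATIONS AND THE FAMILY OF SMALL BODIES

We use Cartesian coordinates $x^i$ in the preferred frame, with time $x^0=T$ and $c=1$. Dot products, norms and $dV$ are Euclidean, and $\partial$ denotes all space-time derivatives. A scalar field $f>0$ determines the metric $\gamma$ by

$$ds^2=f\,dT^2-g_{ij}\,dx^idx^j,\qquad g_{ij}=\mathcal G_{ij}(f,\nabla f). \tag{2.1}$$

Let $t^{\alpha\beta}=\sqrt{-\gamma}\,T^{\alpha\beta}$, where $T^{\alpha\beta}$ is the energy-momentum tensor, and let $\sigma=t^{00}$. The field equation is

$$\Delta f-s(f)^{-2}f_{,00}+b(f,\partial f)=8\pi G\,\chi(f,\nabla f)\,\sigma . \tag{2.2}$$

The functions $\mathcal G$ (positive definite), $s>0$, $\chi>0$ and $b$ are smooth near the values considered. The dynamical equations are

$$\partial_\alpha(f\,t^{0\alpha})=\tfrac12 f_{,0}\,\sigma-\tfrac{1-\theta}{2}\,g_{jk,0}\,t^{jk}, \tag{2.3}$$

$$\partial_\alpha(g_{ij}t^{j\alpha})=-\tfrac12 f_{,i}\,\sigma+\tfrac12 g_{jk,i}\,t^{jk}+\tfrac\theta2\,g_{ik,0}\,t^{0k}, \tag{2.4}$$

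where $\theta$ is a constant. For $\theta=0$ they are the equations $T_\alpha{}^\beta{}_{;\beta}=0$ of a metric theory. For $\theta=1$ they are Arminjon's equations [7, Eq. (5.5)].

Both versions of his theory have $\theta=1$. With $\mathbf n=\nabla f/|\nabla f|$, the remaining data are [6, 8]

$$\text{v1:}\quad \mathcal G_{ij}=\delta_{ij}+(f^{-1}-1)\,n_in_j,\quad s=f,\quad \chi=1,\quad b=f_{,0}^2/f^3; \tag{2.5}$$

$$\text{v2:}\quad \mathcal G_{ij}=\delta_{ij}/f,\quad s=1,\quad \chi=f^2,\quad b=(f_{,0}^2-|\nabla f|^2)/f. \tag{2.6}$$

The other bodies enter only through their field $\bar f$. This is any smooth solution of (2.2) with $\sigma=0$ in a compact tube $\mathcal U$ running from $T=0$ to $T=T_1$. For v1 we need $\nabla\bar f\neq0$ in $\mathcal U$. A bar will denote a quantity computed from $\bar f$.

We consider a family $(f_\xi,t_\xi)$ of solutions of (2.2)–(2.4) in $\mathcal U$, in the sense of distributions. The field $f_\xi$ has Lipschitz first derivatives. The tensor $t_\xi$ is bounded, and continuous in $T$ with values in $L^2$. At each time its support, *the body*, has diameter at most $2\xi$ and stays a fixed distance from the wall of $\mathcal U$. We omit the index $\xi$ on the fields and define

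$$\mu_\xi=\xi^{-3}\!\int\sigma\,dV,\qquad \mathbf a_\xi=\frac{\int f\sigma\,\mathbf x\,dV}{\int f\sigma\,dV},\qquad v^i_\xi=\frac{\int t^{0i}dV}{\int\sigma\,dV},\qquad w=f-\bar f . \tag{2.7}$$

Any other choice of mass center, such as the rest-mass barycenter of [7], differs from $\mathbf a_\xi$ by $O(\xi)$ and has the same limit.

We make three hypotheses. Here and below, $K$ denotes constants independent of $\xi$, and $o(1)$ is uniform as $\xi\to0$.

**(H1)** *Finite density.* We have $0\le\sigma\le K$ and $\mu_\xi\ge1/K$. The profiles $\mathbf y\mapsto\sigma(T,\mathbf a_\xi+\xi\mathbf y)$ lie in a fixed compact subset of $L^2$. A uniform bound on their total variation suffices for this.

**(H2)** *Small stresses and internal velocities.* We have $t^{0i}=\sigma v^i_\xi+o(1)$ and $t^{ij}=\sigma v^i_\xi v^j_\xi+o(1)$. The ratio $|\mathbf v_\xi|/s(\bar f)$ stays below a constant smaller than 1.

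**(H3)** *Localized self-field.* In $\mathcal U$,

$$|w|+|\partial w|=o(1),\qquad |\partial^2w|\le K\,\big(1+|\mathbf x-\mathbf a_\xi|/\xi\big)^{-2}+o(1). \tag{2.8}$$

In [7] the pressure is $O(\xi^2)$ and the internal velocity is $O(\xi)$. Here they may tend to zero at any rate, and no constitutive law is imposed. The Newtonian potential of a body with a regular profile satisfies (2.8), even with the exponent $-3$. The term $o(1)$ leaves room for radiation and for the response of the other bodies. Theorem 2 will show that exact solutions satisfying (H1)–(H3) exist.

## 3. LIMIT OF THE ENERGY AND MOMENTUM INTEGRALS AS $\xi\to0$

### 3.1 AUXILIARY ESTIMATES

Define

$$C^l_{jk}=\frac{\partial\mathcal G_{jk}}{\partial f_{,l}}(\bar f,\nabla\bar f),\qquad Q^\xi_{l\alpha}(T)=\frac{\int\sigma\,w_{,l\alpha}\,dV}{\int\sigma\,dV}. \tag{3.1}$$

From now on, $C$ and the barred quantities are evaluated at the center of the body. By (H3), the fields $f$, $\partial f$ and $g$ differ on the body from their barred values by $o(1)$. The derivatives of $g$ behave differently:

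$$g_{jk,\alpha}=\bar g_{jk,\alpha}+C^l_{jk}\,w_{,l\alpha}+o(1). \tag{3.2}$$

The rescaled energy and momentum are

$$E_\xi=\xi^{-3}\!\int f\sigma\,dV=\mu_\xi\bar f+o(1),\qquad P_{\xi i}=\xi^{-3}\!\int g_{ij}t^{j0}dV=\mu_\xi\bar g_{ij}v_\xi^j+o(1). \tag{3.3}$$

The body has volume $O(\xi^3)$. Integrating (2.3) and (2.4) over space, and using (H2) and (3.2), we therefore get

$$\dot E_\xi=\mu_\xi\Big[\tfrac12\bar f_{,0}-\tfrac{1-\theta}2\big(\bar g_{jk,0}+C^l_{jk}Q^\xi_{l0}\big)v_\xi^jv_\xi^k\Big]+o(1), \tag{3.4}$$

$$\dot P_{\xi i}=\mu_\xi\Big[-\tfrac12\bar f_{,i}+\tfrac12\big(\bar g_{jk,i}+C^l_{jk}Q^\xi_{li}\big)v_\xi^jv_\xi^k+\tfrac\theta2\big(\bar g_{ik,0}+C^l_{ik}Q^\xi_{l0}\big)v_\xi^k\Big]+o(1). \tag{3.5}$$

Multiplying (2.3) by $x^i-a^i_\xi$ before integrating gives

$$E_\xi\dot a^i_\xi=\xi^{-3}\!\int ft^{0i}dV+O(\xi),\qquad\text{hence}\qquad \dot{\mathbf a}_\xi=\mathbf v_\xi+o(1). \tag{3.6}$$

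Since $Q^\xi$ is bounded, the functions $E_\xi$, $\mathbf P_\xi$ and $\mathbf a_\xi$ are uniformly Lipschitz. By the Arzelà–Ascoli theorem they converge uniformly along a subsequence, which we fix. By (3.3) and (3.6), $\mu_\xi$ and $\mathbf v_\xi$ then converge uniformly to Lipschitz functions $\mu>0$ and $\mathbf v=\dot{\mathbf a}$. It remains to find the limit of $Q^\xi$.

### 3.2 THE SELF-FIELD INTEGRAL

Let $\varsigma\ge0$ be a nonzero profile in $L^2$ with compact support. Let $s$ and $\chi$ be positive constants, and let $|\mathbf v|<s$. Denote by $\phi$ the solution, vanishing at infinity, of

$$\Delta\phi-s^{-2}(\mathbf v\cdot\nabla)^2\phi=8\pi G\chi\,\varsigma . \tag{3.7}$$

We define the *structure tensor* by

$$H_{ij}=\frac{\int\varsigma\,\phi_{,ij}\,dV}{\int\varsigma\,dV}=\frac{8\pi G\chi}{\int\varsigma\,dV}\int\frac{q_iq_j\,|\hat\varsigma(\mathbf q)|^2}{\mathbf q^2-(\mathbf q\cdot\mathbf v)^2/s^2}\,\frac{d^3q}{(2\pi)^3}, \tag{3.8}$$

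where $\hat\varsigma$ is the Fourier transform. At $\mathbf v=0$ this is the analogue of the demagnetizing tensor of magnetostatics.

The second expression shows that $\mathbf H$ is positive definite. It is unchanged by translations and dilations of the profile. It depends continuously on $\mathbf v$, $s$, $\chi$, and on $\varsigma\in L^2$ with support in a fixed ball. Moreover,

$$\operatorname{tr}\mathbf H-s^{-2}\,\mathbf v\cdot\mathbf{Hv}=8\pi G\chi\,\tilde\sigma,\qquad \tilde\sigma=\int\varsigma^2dV\Big/\int\varsigma\,dV . \tag{3.9}$$

Let $\mathbf H^\xi(T)$ be the tensor (3.8) computed from $\sigma(T,\cdot)$, $\mathbf v_\xi$, $\bar s$ and $\bar\chi$. By (H1) and (H2), it stays in a compact set of positive definite matrices.

**Lemma.** *The functions $Q^\xi_{li}-H^\xi_{li}$ and $Q^\xi_{l0}+H^\xi_{lm}v^m_\xi$ tend to zero in the weak-star topology of $L^\infty(0,T_1)$.*

*Proof.* These functions are bounded. It is therefore enough to show that their averages over $[T_\xi,T_\xi+\xi]$ tend to zero, uniformly for $T_\xi$ in a compact part of $(0,T_1)$. For this it suffices to consider any sequence $T_\xi\to T_*\in(0,T_1)$ and to find a subsequence along which the averages tend to zero. A star will denote a limiting value at $T_*$.

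Introduce the variables $\tau=(T-T_\xi)/\xi$ and $\mathbf y=(\mathbf x-\mathbf a_\xi(T_\xi))/\xi$. The rescaled tubes exhaust $\mathbb R^4$. By (3.6), the center of the body converges to the line $\mathbf y=\mathbf v_*\tau$, locally uniformly in $\tau$.

*(i) The source.* By (H1), we may assume that $\sigma$ at $\tau=0$ converges in $L^2$ to a profile $\varsigma$. In the new variables, (2.3) reads
$$\partial_\tau(f\sigma)+\partial_{y^j}(ft^{0j})=O(\xi).$$
For any test function $\psi$, (H2) then gives
$$\frac{d}{d\tau}\int f\sigma\,\psi(\mathbf y-\mathbf v_*\tau)\,d^3y\to0,$$
locally uniformly in $\tau$. Hence $\sigma$ converges weakly to $\varsigma(\mathbf y-\mathbf v_*\tau)$ at each $\tau$. The compactness in (H1) makes this convergence strong in $L^2$.

*(ii) The field.* Subtract from $w$ its affine Taylor polynomial at the origin of $(\tau,\mathbf y)$, and divide by $\xi^2$. The Hessian of the resulting function with respect to $(\tau,\mathbf y)$ is $\partial^2w$, which is bounded. A subsequence therefore converges locally uniformly to a function $W$ on $\mathbb R^4$, and the Hessians converge weak-star. By (2.8),

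$$|\partial^2W|\le K\,(1+|\mathbf y-\mathbf v_*\tau|)^{-2}. \tag{3.10}$$

Subtracting the equations (2.2) for $f$ and $\bar f$ gives
$$\Delta w-s(f)^{-2}w_{,00}=8\pi G\chi\sigma+o(1).$$
In the limit,

$$\Delta W-s_*^{-2}W_{,\tau\tau}=8\pi G\chi_*\,\varsigma(\mathbf y-\mathbf v_*\tau). \tag{3.11}$$

*(iii) Absence of free waves.* With $\phi$ given by (3.7), the function $\phi(\mathbf y-\mathbf v_*\tau)$ also solves (3.11). Let $Z$ be a second derivative of $W-\phi(\mathbf y-\mathbf v_*\tau)$, convolved with a smooth function of compact support in $\mathbb R^4$. Then $Z$ is a smooth solution of the free wave equation.

Now $\partial^2\phi$ belongs to $L^2$ and is $O(|\mathbf y|^{-3})$ at infinity. Together with (3.10), this shows that $|Z|+|\partial Z|$ obeys a bound of the form (3.10). Kirchhoff's formula gives, for every $L>0$,

$$Z(\tau,\mathbf y)=\frac1{4\pi}\int_{|\boldsymbol\omega|=1}\big[Z+L\,Z_{,\tau}+s_*L\,\boldsymbol\omega\cdot\nabla Z\big](\tau-L,\ \mathbf y+s_*L\boldsymbol\omega)\,d\boldsymbol\omega .$$

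On this sphere, the distance from the moving body is at least $(s_*-|\mathbf v_*|)L-O(1)$. The right-hand side is thus $O(1/L)$, so $Z=0$. Since the smoothing function was arbitrary,
$$\partial^2W=\partial^2[\phi(\mathbf y-\mathbf v_*\tau)].$$

*(iv) The averages.* The density converges strongly and $\partial^2w$ converges weakly, so we may pass to the limit in their product. Let $\mathbf H^*$ be the tensor (3.8) for $\varsigma$ and $\mathbf v_*$. The averages of $Q^\xi_{li}$ and $Q^\xi_{l0}$ over $0\le\tau\le1$ tend to $H^*_{li}$ and $-H^*_{lm}v_*^m$ respectively. By (i) and the continuity of (3.8), the average of $\mathbf H^\xi$ tends to $\mathbf H^*$. ∎

### 3.3 THE LIMITING EQUATION OF MOTION

Pass to a further subsequence along which $\mathbf H^\xi$ has a weak-star limit $\mathbf H(T)$. This limit is positive definite. In (3.4) and (3.5), the coefficients of $Q^\xi$ converge uniformly, so the Lemma applies. Setting

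$$F_i=\tfrac12\big(C^l_{jk}H_{li}-\theta\,C^l_{ik}H_{lj}\big)v^jv^k , \tag{3.12}$$

we obtain

$$\frac{d}{dT}(\mu\bar f)=\mu\Big[\tfrac12\bar f_{,0}-\tfrac{1-\theta}2\,\bar g_{jk,0}v^jv^k+\mathbf F\cdot\mathbf v\Big], \tag{3.13}$$

$$\frac{d}{dT}(\mu\bar g_{ij}v^j)=\mu\Big[-\tfrac12\bar f_{,i}+\tfrac12\bar g_{jk,i}v^jv^k+\tfrac\theta2\,\bar g_{ik,0}v^k+F_i\Big]. \tag{3.14}$$

With $\mathbf F=0$, these are the equations that (2.3) and (2.4) impose on a streamline of dust in the given field $\bar f$. They thus describe a test particle, whose acceleration we call $\mathbf A_{\rm test}$. Eliminating $\dot\mu/\mu$ between them proves the following.

**Theorem 1.** *Assume (H1)–(H3). Every sequence $\xi\to0$ has a subsequence along which $\mathbf a_\xi$ and $\dot{\mathbf a}_\xi$ converge uniformly, and $\mathbf H^\xi$ converges weak-star to a positive definite tensor $\mathbf H$. For almost all $T$, the limiting world line satisfies*

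$$\boxed{\ \ddot{\mathbf a}=\mathbf A_{\rm test}+\mathbf A_S,\qquad \mathbf A_S=\bar g^{-1}\mathbf F-\frac{\mathbf F\cdot\mathbf v}{\bar f}\,\mathbf v,\ } \tag{3.15}$$

*where $\mathbf F$ is given by (3.12).*

No expansion in the field strength or the velocity has been made. If the body tumbles or vibrates faster and faster as $\xi\to0$, the weak limit supplies the time average of its structure tensor. For $\theta=1$, Eq. (3.12) gives $\mathbf F\cdot\mathbf v=0$, so the self-force does no work.

Let us specialize to v1. Put
$$\Pi_{ij}=\delta_{ij}-n_in_j,\qquad v_n=\mathbf v\cdot\mathbf n,\qquad \kappa=\frac{1-\bar f}{\bar f\,|\nabla\bar f|}.$$
Then (2.5) gives

$$C^l_{jk}=\kappa\,(\Pi_{jl}n_k+\Pi_{kl}n_j), \tag{3.16}$$

so that
$$\mathbf F=\tfrac\kappa2\big[2v_n\mathbf H\Pi\mathbf v-v_n\Pi\mathbf{Hv}-(\Pi\mathbf v\cdot\mathbf{Hv})\,\mathbf n\big].$$
Let $\mathbf v'=\mathbf v-2v_n\mathbf n$ be the mirror image of $\mathbf v$ in the equipotential plane. The self-acceleration becomes

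$$\boxed{\ \mathbf A_S=\bar g^{-1}\mathbf F,\qquad \mathbf F=\tfrac\kappa2\big[v_n\mathbf{Hv}'-(\mathbf v\cdot\mathbf{Hv}')\,\mathbf n\big]=\tfrac\kappa2\,\mathbf v\times(\mathbf{Hv}'\times\mathbf n).\ } \tag{3.17}$$

Suppose $\mathbf v\ne0$ and $\bar f\neq1$. If $v_n=0$, then $\mathbf F=-\frac\kappa2(\mathbf v\cdot\mathbf{Hv})\mathbf n$, which is nonzero because $\mathbf H$ is positive definite. If $v_n\neq0$, then $\mathbf F$ vanishes exactly when $\mathbf{Hv}'$ is parallel to $\mathbf n$. *Hence, whatever the shape of the body, the self-force can vanish only in these special directions of motion.*

To compare with [7], restore $c$ and take a weak field $\bar f\simeq1-2U/c^2$, with $\mathbf g=\nabla U$ and $|\mathbf v|\ll c$. Then
$$\kappa\simeq U/|\mathbf g|,\qquad \mathbf n\simeq-\mathbf g/|\mathbf g|,\qquad \mathbf H\simeq-2\mathbf S/c^2,$$
where $\mathbf S$ is the tensor of [7, Eq. (3.33)]. Substitution in (3.17) reproduces Eq. (5.1) of [7] term by term. Thus Arminjon's term is the leading part of (3.17), although he took the two limits in the opposite order. Theorem 1 also shows that $\mathbf A_S$ is the only departure from test-particle motion, in any external field.

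## 4. THE CASE OF A STATIC SPHERICAL CENTRAL BODY

We consider v1 with $\bar f=1-2GM/r$. The vector $\mathbf n$ is then radial and outward, and $\kappa=r/\bar f$.

Take a body whose profile is spherical in our coordinates, and put $e=|\mathbf v|/\bar f$. The angular integration in (3.8), together with (3.9), gives the eigenvalues of $\mathbf H$ along and across $\mathbf v$:

$$H_\parallel=8\pi G\tilde\sigma\,\nu(e),\qquad H_\perp=4\pi G\tilde\sigma\,[1-(1-e^2)\nu(e)], \tag{4.1}$$

$$\nu(e)=\int_0^1\frac{z^2dz}{1-e^2z^2}=\frac{\operatorname{artanh}e-e}{e^3}. \tag{4.2}$$

### 4.1 CIRCULAR ORBITS

On a circular orbit of radius $R$ and angular velocity $\Omega$, we have $v_n=0$ and $\mathbf F=-\frac\kappa2H_\parallel\Omega^2R^2\,\mathbf n$. The radial part of (3.14) becomes

$$\Omega^2R^3\left[1-\frac{4\pi G\tilde\sigma\,\nu(e)\,R^2}{\bar f(R)}\right]=GM,\qquad e=\frac{\Omega R}{\bar f(R)}. \tag{4.3}$$

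A test particle obeys $\Omega^2R^3=GM$ instead. The orbits (4.3) are realized by actual solutions of the theory.

**Theorem 2.** *Let $R>4GM$ and $\sqrt{GM/R^3}<\Omega<\bar f(R)/R$. For every small enough $\xi$, the exact equations of v1 have a solution with the following properties.*

1. *It is defined for all time, in a tube of fixed radius around the circular orbit $(R,\Omega)$, and $f=\bar f$ on the wall of the tube.*
2. *The matter fills a ball of radius $\xi$ whose center follows that orbit, and it satisfies the dominant energy condition.*
3. *The family satisfies (H1)–(H3), and $\tilde\sigma$ tends to the positive value determined by (4.3).*

The condition $R>4GM$ ensures that the interval for $\Omega$ is not empty. The proof is given in the Appendix and does not use Theorem 1. Thus *arbitrarily small bodies of different densities go round the same circle with periods that differ by a finite amount.*

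### 4.2 OUTWARD MOTION

The field is static and $\mathbf F\cdot\mathbf v=0$, so $E=\mu\bar f$ is constant by (3.13). Let $\mathbf L=\mu\,\mathbf a\times\mathbf v$. By spherical symmetry, the test-particle terms of (3.14) conserve $\mathbf L$. Hence
$$\dot{\mathbf L}=\mu\,\mathbf a\times\mathbf F=\tfrac12\mu\kappa\,r\dot r\;\mathbf n\times\mathbf{Hv}' .$$
Let $\delta$ be the angle between $\mathbf v$ and $\mathbf n$. For the tensor (4.1), we have $\mathbf n\times\mathbf{Hv}'=h\,\mathbf n\times\mathbf v$, where $h$ is given below. Therefore

$$\dot{\mathbf L}=\frac{h\,r\dot r}{2\bar f}\,\mathbf L,\qquad h=H_\parallel\sin^2\delta+(2H_\perp-H_\parallel)\cos^2\delta . \tag{4.4}$$

Suppose that $e\le\frac12$ and $\tilde\sigma\ge\sigma_0>0$. The bounds $\frac13\le\nu\le\frac1{3(1-e^2)}$ give $h\ge h_0:=16\pi G\sigma_0/9$. As long as $r$ increases from a value $r_0$, it follows that

$$|\mathbf L_0|\,\exp\big[h_0(r^2-r_0^2)/4\big]\le|\mathbf L|\le Er/\bar f . \tag{4.5}$$

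If $\mathbf L_0\ne0$, this bounds $r$. *Such a body cannot recede monotonically to infinity, even if its energy would allow a test particle to escape.*

## 5. WHEN IS THE WEAK EQUIVALENCE PRINCIPLE VIOLATED?

### 5.1 THE SCALAR THEORIES

**Theorem 3.** *Consider any theory (2.1)–(2.4), with any $\theta$, at given values of $\bar f$ and $\nabla\bar f$. The self-acceleration (3.15) vanishes for all profiles and all small velocities if and only if $\partial\mathcal G_{jk}/\partial f_{,l}=0$ at these values. In that case it vanishes at all velocities.*

*Proof.* If $C=0$, then $\mathbf F=0$ by (3.12).

Conversely, at small velocity the map $\mathbf F\mapsto\mathbf A_S$ is invertible, so $\mathbf F=0$ for all profiles. Compress a profile along a unit vector $\mathbf q$, keeping the values of the density. By dominated convergence in (3.8), $\mathbf H$ tends to a positive multiple of $\mathbf q\otimes\mathbf q$. Let $\mathbf C(\mathbf q)$ be the symmetric matrix $q_lC^l_{jk}$. Then (3.12) gives

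$$\big(\mathbf v\cdot\mathbf C(\mathbf q)\mathbf v\big)\,\mathbf q=\theta\,(\mathbf q\cdot\mathbf v)\,\mathbf C(\mathbf q)\mathbf v . \tag{5.1}$$

By homogeneity, this holds for all $\mathbf v$ and $\mathbf q$.

If $\theta\ne1$, take the scalar product with $\mathbf v$. This gives $\mathbf v\cdot\mathbf C(\mathbf q)\mathbf v=0$ whenever $\mathbf q\cdot\mathbf v\neq0$, so $C=0$.

If $\theta=1$, the range of $\mathbf C(\mathbf q)$ lies along $\mathbf q$, so $\mathbf C(\mathbf q)=\beta(\mathbf q)\,\mathbf q\otimes\mathbf q$. But $\mathbf C(\mathbf q)$ is linear in $\mathbf q$. For two distinct basis vectors, the matrix $\mathbf C(\mathbf e_i+\mathbf e_j)$ is therefore both diagonal and proportional to $(\mathbf e_i+\mathbf e_j)\otimes(\mathbf e_i+\mathbf e_j)$. Hence it vanishes, and $\beta(\mathbf e_i)=\beta(\mathbf e_j)=0$. Again $C=0$. ∎

In particular, v2 obeys the WEP in this limit exactly, which extends the 1PN result of [8] to all orders. The criterion concerns gradient dependence, not anisotropy as such. An isotropic metric $\omega(f,|\nabla f|)\,\delta_{ij}$ also gives a self-acceleration wherever $\omega$ varies with its second argument.

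### 5.2 GENERAL RELATIVITY

We restore $c$ and work at 1PN order, where the question of [7, 8] was posed. In the harmonic gauge, the spatial metric is $\delta_{ij}+2k_{ij}/c^2$ with $k_{ij}=U\delta_{ij}$. By a *PN gauge* we mean coordinates

$$\mathbf x'=\mathbf x+\boldsymbol\zeta/c^2+O(c^{-4}),\qquad T'=T+O(c^{-4}), \tag{5.2}$$

where the $C^1$ field $\boldsymbol\zeta$ may depend on the matter in any way. In such a gauge,

$$k'_{ij}=U\delta_{ij}-\varepsilon_{ij}(\boldsymbol\zeta),\qquad \varepsilon_{ij}(\boldsymbol\zeta)=\tfrac12(\zeta_{i,j}+\zeta_{j,i}). \tag{5.3}$$

The suggestion in [7] rests on the fact that Schwarzschild's metric has $k'_{ij}=Un_in_j$, like v1, with $\mathbf n$ along $\nabla U$. We first show that no gauge gives this form for general sources.

For constant orthonormal vectors $\mathbf p$ and $\mathbf q$, any tensor $\varepsilon(\boldsymbol\zeta)$ obeys the Saint-Venant identity
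$$\partial_q^2\varepsilon_{pp}+\partial_p^2\varepsilon_{qq}-2\partial_p\partial_q\varepsilon_{pq}=0 .$$
Suppose that $\varepsilon_{ij}=U(\delta_{ij}-n_in_j)$ for all sources. Take a point $\mathbf x_0$ where the density is positive and $\nabla U\neq0$. Add to $U$ a small function, supported near $\mathbf x_0$ and equal to $\eta\,[\mathbf q\cdot(\mathbf x-\mathbf x_0)]^3$ close to it. The density stays positive. At $\mathbf x_0$, only the first term of the identity changes, and it changes by a nonzero multiple of $\eta\,(\mathbf p\cdot\mathbf n)^2(\mathbf q\cdot\mathbf n)$. For generic $\mathbf p$ and $\mathbf q$ this is a contradiction.

Other Schwarzschild-like gauges do exist, so we need a general statement. Consider a PN family with one body of size $\xi$ and bounded Newtonian density $\rho$, which shrinks onto a Newtonian test trajectory $\mathbf z(T)$. The index 0 will refer to the system without this body. Let $D(T)$ be a vacuum ball of that system, of fixed radius and centered at $\mathbf z(T)$. On $D$, the potential $U_\xi$ tends uniformly to $U_0$. Let $D'\subset D$ be a smaller ball, in a fixed relative position away from the center.

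Let $\mathbf d_\xi(T)$ be the coefficient of $c^{-2}$ in the displacement of the rest-mass center from the test particle, in the harmonic gauge. Let $\mathbf d'_\xi(T)$ be the same quantity in the gauge (5.2).

**Theorem 4.** *Suppose that, uniformly in $T$,*

*(a) $k'_\xi-k'_0\to0$ in $L^p(D)$ for some $p>3$;*

*(b) $\boldsymbol\zeta_\xi-\boldsymbol\zeta_0\to0$ in $L^1(D')$.*

*Then $\mathbf d'_\xi-\mathbf d_\xi\to0$ uniformly in $T$.*

Condition (b) only says that, away from the body, the coordinates tend to those used in its absence.

*Proof.* The rest mass of a matter element does not depend on the coordinates. Hence (5.2) gives

$$\mathbf d'_\xi-\mathbf d_\xi=\frac{\int_{\rm body}\rho\,\boldsymbol\zeta_\xi\,dV}{\int_{\rm body}\rho\,dV}-\boldsymbol\zeta_0(T,\mathbf z). \tag{5.4}$$

Put $\boldsymbol\psi=\boldsymbol\zeta_\xi-\boldsymbol\zeta_0$. By (5.3) and (a), $\varepsilon(\boldsymbol\psi)\to0$ in $L^p(D)$. The norm of $L^1(D')$ controls rigid motions, so Korn's inequality gives
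$$\|\boldsymbol\psi\|_{W^{1,p}(D)}\le K\big(\|\varepsilon(\boldsymbol\psi)\|_{L^p(D)}+\|\boldsymbol\psi\|_{L^1(D')}\big)\to0 .$$
Since $p>3$, the Sobolev embedding shows that $\boldsymbol\psi\to0$ uniformly on $D$. The body shrinks to $\mathbf z$, so (5.4) tends to zero. ∎

The idea that a gauge change moves the center by an average of the gauge vector is familiar from self-force theory [10, 11]. What we add is a criterion stated on the spatial metric.

Condition (a) holds whenever $k'_\xi$ is bounded and converges off the trajectory. It therefore covers any continuous dependence on $U$ and $\nabla U$, and also on $\nabla\nabla U$ when this is bounded. One example is $\boldsymbol\zeta=-U^2\nabla U/|\nabla U|^2$, which gives $k'_{ij}=Un_in_j$ outside a spherical mass.

In the harmonic gauge there is no term like $\mathbf A_S$. This is accepted in [7], and it agrees with the 1PN multipole equations of motion [12]. *By Theorem 4, a dependence of the metric on $\nabla U$ cannot create such a term in another gauge.*

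The exponent 3 is the threshold. Take a smooth profile scaled with $\xi$, and add to $\boldsymbol\zeta$ the field $\rho\,\mathbf m(T)$, where $\mathbf m$ is any smooth vector function. This leaves the vacuum metric unchanged. It changes $k'$ by $O(1/\xi)$ in the body, a change that is bounded in $L^3$ and tends to zero in $L^p$ for every $p<3$. By (5.4), it shifts $\mathbf d'_\xi$ by $\mathbf m\int\rho^2dV/\int\rho\,dV$. A structure-dependent coordinate motion can thus be manufactured, but in this example it is only a relabelling of the interior of the body.

## 6. ORDER-OF-MAGNITUDE ESTIMATES

Consider v1 with the Sun at rest in the preferred frame, and a slowly moving spherical body. Then $\nu\simeq1/3$ and $h\simeq2/\ell^2$, where

$$\ell=c\,(4\pi G\tilde\sigma/3)^{-1/2}\approx3.8\ \text{au}\quad\text{for}\quad\tilde\sigma=1\ \text{g/cm}^3 . \tag{6.1}$$

Equations (4.3) and (4.4) become

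$$\Omega^2R^3\,(1-R^2/\ell^2)\simeq GM,\qquad |\mathbf L|\propto\exp\big(r^2/2\ell^2\big). \tag{6.2}$$

The relative size of the effect is thus $(r/\ell)^2$, not $U/c^2$. It is 7% at 1 au, and beyond $\ell$ there is no circular orbit. Theorem 1 does not require this parameter to be small.

Now let such a body cross $r_0=5$ au outwards with $\sin\delta_0\ge10^{-2}$. Its speed decreases as it recedes, so
$$\sin\delta\ge\sin\delta_0\,\frac{r_0}{r}\,\exp\frac{r^2-r_0^2}{2\ell^2}.$$
The right-hand side exceeds 1 at 15 au, so the body turns back before reaching that distance. For a radius of one metre, its own surface gravity is about 1% of the solar field there, so the small-body regime is appropriate.

These figures are estimates: we have no error bound at finite $\xi$, and spacecraft are not spheres. They strengthen Arminjon's conclusion that v1 is incompatible with the observed Pioneer trajectories.

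## 7. CONCLUSION

The structure-dependent acceleration found in [7] is not an artefact of the PN expansion or of the rigid-fluid model. It is the leading part of the exact law (3.15), which holds in any external field, and it occurs in exact solutions. In the class (2.1)–(2.4), it is absent precisely when the spatial metric does not depend on $\nabla f$. In GR at 1PN order, it cannot be produced by any gauge covered by Theorem 4.

Three limitations remain. Theorem 1 assumes the bounds (H1)–(H3), and we have not derived them from general Cauchy data. The solutions of Theorem 2 are local in space, and, as in [1, 2], their stress is not tied to a constitutive law. Theorem 4 is a statement at 1PN order.

## APPENDIX. CONSTRUCTION OF THE EXACT CIRCULAR ORBITS

### A.1 INVERTING THE DIVERGENCE

On the unit ball, Bogovskii's operator $\mathcal B$ solves $\operatorname{div}\mathcal B\psi=\psi$ for functions $\psi$ of zero mean. It is bounded from $L^6$ to $W_0^{1,6}$, and from $W^{1,6}_0$ to $W^{2,6}_0$ [13, §III.3].

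We also need a version with values in symmetric tensors, which Belinfante's symmetrization provides. Let the vector field $\boldsymbol\psi\in L^6$ have zero resultant and zero moment. Put $A^{ij}=(\mathcal B\psi^i)^j$. Since $\int A^{ij}=-\int y^j\psi^i$, the difference $A^{ij}-A^{ji}$ has zero mean. We may therefore set $\Lambda^{ijk}=[\mathcal B(A^{ij}-A^{ji})]^k$ and

$$(\mathcal B_s\boldsymbol\psi)^{ij}=A^{ij}-\tfrac12\,\partial_k\big(\Lambda^{ijk}-\Lambda^{ikj}-\Lambda^{jki}\big). \tag{A1}$$

The bracket is antisymmetric in $j,k$, so $\mathcal B_s\boldsymbol\psi$ has divergence $\boldsymbol\psi$. The choice of $\Lambda$ makes this tensor symmetric. The operator $\mathcal B_s$ is bounded from $L^6$ to $W^{1,6}_0$.

By averaging, we make both operators commute with the coordinate reflections. Finally, Morrey's inequality gives, for $\psi\in W_0^{1,6}$,

$$|\psi(\mathbf y)|\le K\|\psi\|_{W^{1,6}}\,(1-|\mathbf y|)^{1/2}. \tag{A2}$$

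### A.2 THE FIELD EQUATION

Put
$$\mathbf x_0=R\mathbf e_1,\qquad \mathbf u=\Omega\,\mathbf e_3\times\mathbf x,\qquad \mathbf v=\mathbf u(\mathbf x_0),\qquad f_0=\bar f(R).$$
Choose a fixed ball $D$ centered at $\mathbf x_0$, small enough that $|\mathbf u|<\bar f$ on its closure. We construct the fields on $D$ at $T=0$ and let them rotate rigidly, so that $\partial_T=-\mathbf u\cdot\nabla$ on scalars.

With $\mathbf y=(\mathbf x-\mathbf x_0)/\xi$, take

$$\sigma=\varrho\,(1-|\mathbf y|^2)_+^{1/2}. \tag{A3}$$

The mean density $\tilde\sigma$ is a fixed multiple of $\varrho$. Let $\varrho_*>0$ be the value for which (4.3) holds. We let $\varrho$ range over $[\varrho_*/2,\,2\varrho_*]$, and all estimates below are uniform on this interval.

Since $\Delta\bar f=0$ and $\mathbf u\cdot\nabla\bar f=0$, Eq. (2.2) for $f=\bar f+w$ becomes

$$\Delta w-f^{-2}(\mathbf u\cdot\nabla)^2w+f^{-3}(\mathbf u\cdot\nabla w)^2=8\pi G\sigma . \tag{A4}$$

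We impose $w=0$ on $\partial D$. The linearization at $w=0$ is uniformly elliptic and has no term of order zero. It is therefore an isomorphism from $W^{2,6}\cap W^{1,6}_0$ onto $L^6$ [14, Theorem 9.15].

We have $W^{2,6}\subset C^{1,1/2}$ and $\|\sigma\|_{L^6}=O(\xi^{1/2})$. The inverse function theorem thus gives a unique small solution, continuous in $\varrho$, with

$$\|w\|_{W^{2,6}}+\|w\|_{C^{1,1/2}}=O(\xi^{1/2}). \tag{A5}$$

By uniqueness, $w$ is even in $x^2$ and in $x^3$.

Next, regard (A4) as a linear equation
$$\mathcal Lw:=a^{ij}w_{,ij}+\beta^iw_{,i}=8\pi G\sigma,\qquad a^{ij}=\delta^{ij}-u^iu^j/f^2 .$$
Its coefficients are bounded in $C^{1/2}$, so $w\in C^{2,1/2}$ [14, Theorems 6.14 and 9.5]. Let $a_0^{ij}=\delta^{ij}-v^iv^j/f_0^2$. The difference $a-a_0$ is uniformly Lipschitz, and it is $O(\xi^{1/2})$ at $\mathbf x_0$.

Let $\phi(\mathbf y)$ solve (3.7) for the profile (A3), with $s=f_0$ and $\chi=1$. Let $\eta$ be a fixed smooth cutoff in $D$, equal to 1 near $\mathbf x_0$. Then
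$$\mathcal L\big(w-\eta\,\xi^2\phi\big)=-\eta\,(a-a_0)^{ij}\phi_{,ij}(\mathbf y)-\eta\,\xi\,\beta^i\phi_{,i}(\mathbf y)+O(\xi^3).$$
The last term collects the derivatives of the cutoff, and it is $O(\xi^3)$ in $C^{1/4}(D)$.

As functions of $\mathbf y$, both $\phi_{,i}$ and $(1+|\mathbf y|)\phi_{,ij}$ are bounded in $C^{1/4}$. Passing from $\mathbf y$ to $\mathbf x$ multiplies this norm by at most $\xi^{-1/4}$. The right-hand side is therefore $O(\xi^{1/4})$ in $C^{1/4}(D)$. The maximum principle and Schauder's estimate [14, Theorems 3.7 and 6.6] give, uniformly on $D$,

$$w_{,ij}=\eta\,\phi_{,ij}(\mathbf y)+O(\xi^{1/4}),\qquad w_{,i0}=-u^jw_{,ij}+O(\xi^{1/2}). \tag{A6}$$

Together with (A5) and $w_{,00}=(\mathbf u\cdot\nabla)^2w$, this proves (H3).

### A.3 THE ENERGY EQUATION

We seek the matter tensor in the form

$$t^{00}=\sigma,\qquad t^{0i}=\sigma u^i+J^i,\qquad t^{ij}=\sigma u^iu^j+u^iJ^j+J^iu^j+\Sigma^{ij}, \tag{A7}$$

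where $\mathbf J$ and the symmetric tensor $\Sigma$ are supported in the body. From now on, all norms refer to the unit ball in $\mathbf y$.

Equation (2.3) reduces to
$$\operatorname{div}(f\mathbf J)=-\tfrac12\sigma\,\mathbf u\cdot\nabla w .$$
The right-hand side is $O(\xi^{1/2})$. It is odd in $x^2$, so it has zero mean. Hence
$$\mathbf J=\xi f^{-1}\mathcal B\big(-\tfrac12\sigma\,\mathbf u\cdot\nabla w\big)$$
is a solution, and $\|\mathbf J\|_{W^{1,6}}=O(\xi^{3/2})$.

### A.4 THE MOMENTUM EQUATION

A rigidly rotating vector field $\mathbf Y$ satisfies $\partial_T\mathbf Y+\partial_k(\mathbf Yu^k)=\Omega\,\mathbf e_3\times\mathbf Y$. We apply this to $Y_i=g_{ij}(\sigma u^j+J^j)$. Equation (2.4) then becomes

$$\partial_k\Sigma^{jk}=\Psi^j:=g^{ji}N_i-\Gamma^j_{kl}\Sigma^{kl}, \tag{A8}$$

where the $\Gamma^j_{kl}$ are the Christoffel symbols of $g$, which are bounded, and

$$N_i=-\Omega(\mathbf e_3\times\mathbf Y)_i-\partial_k(g_{ij}u^jJ^k)-\tfrac12\sigma f_{,i}+\tfrac12g_{jk,i}\,u^j(\sigma u^k+2J^k)+\tfrac12g_{ik,0}\,(\sigma u^k+J^k). \tag{A9}$$

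Call a field *equivariant* if it is preserved by the reflections of $x^2$ and of $x^3$. The objects $\mathbf u$, $\mathbf J$, $\partial_T$ and $\Omega\,\mathbf e_3\times$ are preserved by the reflection of $x^3$, and change sign under that of $x^2$. Each term of (A9) contains an even number of them, so $\mathbf N$ is equivariant. An equivariant vector field has zero moment about $\mathbf x_0$, and its resultant lies along $\mathbf e_1$.

Let $\lambda$ be the mean of $\Psi^1$ over the body. On equivariant symmetric tensors in $W^{1,6}_0$, the map
$$\Sigma\mapsto\xi\,\mathcal B_s(\boldsymbol\Psi-\lambda\mathbf e_1)$$
is then well defined, and it is a contraction with constant $O(\xi)$. Its fixed point satisfies $\|\Sigma\|_{W^{1,6}}=O(\xi)$. It solves (A8) provided that $\lambda=0$. By (A2) and the continuity of $w$ in $W^{2,6}$, the fixed point and $\lambda$ depend continuously on $\varrho$.

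It remains to evaluate $\lambda$. At $\mathbf x_0$ we have $\mathbf n=\mathbf e_1$, $\bar g=\operatorname{diag}(1/f_0,1,1)$ and $\bar g_{22,1}=0$. Equation (3.16) gives $C^l_{22}=0$ and $C^l_{12}=(R/f_0)\,\delta_{l2}$. The terms of (A9) that contain $\mathbf J$ tend to zero in $L^6$. Using (3.2) and (A6), we find
$$N_1=\sigma\Big[\Omega^2R-\frac{GM}{R^2}-\frac{\Omega^2R^3}{2f_0}\,\phi_{,22}(\mathbf y)\Big]+o(1)\quad\text{in }L^6 .$$
Let $\langle\sigma\rangle$ be the mean of $\sigma$ over the body. By (3.8) and (4.1),

$$\lambda=f_0\langle\sigma\rangle\Big[\Omega^2R-\frac{GM}{R^2}-\frac{4\pi G\tilde\sigma\,\nu(e)\,\Omega^2R^3}{f_0}\Big]+o(1). \tag{A10}$$

The bracket is a decreasing affine function of $\varrho$, and it vanishes at $\varrho_*$. For small $\xi$, the intermediate value theorem gives a value $\varrho_\xi$ at which $\lambda=0$, and $\varrho_\xi\to\varrho_*$. For this value all the equations hold exactly. No surface term arises, because $\mathbf J$ and $\Sigma$ vanish on the boundary of the body.

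Finally, (A2) and (A3) give $|\mathbf J|+|\Sigma|\le K\xi\sigma$. With $u^0=1$, we thus have
$$t^{\alpha\beta}=\sigma\,[u^\alpha u^\beta+O(\xi)].$$
The vector $u^\alpha$ is uniformly timelike, because $|\mathbf v|<f_0<\sqrt{f_0}$. The tensor $u^\alpha u^\beta$ is then strictly positive on pairs of nonzero future causal covectors. Hence the dominant energy condition holds for small $\xi$. The same formula gives (H2), and (A3) gives (H1). This proves Theorem 2. ∎
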